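# Homogeneous Bismut–Ricci-flat manifolds and symmetries of generalized Ricci solitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, in every dimension, which manifolds carry a homogeneous Bismut–Ricci-flat structure. The simply connected ones are the products $\mathbb R^m\times(G_+\times G_-)/K$, where $G_\pm$ are compact simply connected Lie groups with bi-invariant metrics that induce the same metric on $K$. We describe all such structures by one explicit algebraic equation, which we solve in dimensions at most seven. The proof uses a Bochner theorem valid on every compact generalized Ricci soliton. That theorem also proves Streets' conjectured classification of compact three-dimensional solitons whenever there is a Killing field.

## 1. Introduction

Manifolds are connected. Let $g$ be a Riemannian metric and $H$ a closed 3-form. We identify vectors with 1-forms and write $H(X,Y)$ for the vector $H(X,Y,\cdot)$. The Bismut connections are
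$$\nabla^\pm_XY=\nabla_XY\pm\tfrac12H(X,Y).$$
A (steady gradient) *generalized Ricci soliton* is a triple $(g,H,f)$ with
$$\mathrm{Ric}+\nabla^2f=\tfrac14H^2,\qquad \delta_fH=0 .$$
Here $H^2(X,X)=\sum_{i,j}H(X,e_i,e_j)^2$, and $\delta_f$ is the adjoint of $d$ for the measure $e^{-f}dV$. When $f$ is constant these equations say that $\nabla^+$ has zero Ricci tensor, and $(g,H)$ is called *Bismut–Ricci-flat* (BRF).

### Previous results

Homogeneous Ricci-flat manifolds are flat [AK]. Garcia-Fernandez and Streets [GS] asked whether homogeneous BRF pairs likewise have flat Bismut connection. Podestà and Raffero showed that they need not. This left the problem of deciding **which homogeneous spaces carry an invariant BRF pair**. The best results I know are the following.

- Podestà and Raffero classified the compact five-dimensional case [PR1] and constructed infinite families of examples [PR2].
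- Lauret and Will [LW] constructed a BRF pair on aligned spaces $(G_1\times G_2)/K$ with two simple factors, under an assumption on the isotropy. They proved its uniqueness within a family of diagonal metrics.
- Fusi, Lafuente and Stanfield [FLS] found left-invariant, non-bi-invariant Bismut-flat pairs. That paper also gives references to further examples.
- Chen, Yu, Chen and Ni [CYCN] classified left-invariant BRF pairs on compact simple groups. They did the same on semisimple groups when $[H]$ is the Cartan class of a bi-invariant Riemannian metric.

### Results

Let $G_\pm$ be compact simply connected Lie groups, possibly trivial. Fix an invariant inner product $\langle\,,\rangle$ on $\mathfrak g_+\oplus\mathfrak g_-$ and put
$$Q(X,Y)=\langle X_+,Y_+\rangle-\langle X_-,Y_-\rangle,\qquad C(X,Y,Z)=Q([X,Y],Z).$$
Call $N=(G_+\times G_-)/K$ a **balanced space** if $K$ is closed and connected and $Q$ vanishes on $\mathfrak k$.

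In that case $Z_+\mapsto Z_-$, for $Z\in\mathfrak k$, is an isometry between the projections $\mathfrak k_\pm$ of $\mathfrak k$. Let $\mathfrak m_\pm$ be the orthogonal complement of $\mathfrak k_\pm$ in $\mathfrak g_\pm$. A **coupling** is a $K$-equivariant linear map $b:\mathfrak m_+\to\mathfrak m_-$ of operator norm less than $1$. Extend it to $B:\mathfrak g_+\to\mathfrak g_-$ by $BZ_+=Z_-$. The quadratic form
$$|X_+|^2+|X_-|^2-2\langle BX_+,X_-\rangle=|X_+|^2-|BX_+|^2+|X_--BX_+|^2\tag{1}$$
is $K$-invariant and nonnegative, with kernel $\mathfrak k$. It therefore defines an invariant metric $g_b$ on $N$. We show in Section 3 that there is a unique 3-form $H_b$ for which the action fields of $\mathfrak g_\pm$ are $\nabla^\pm$-parallel, and that it is closed. We call $(g_0,H_0)$ the **standard pair**.

Put
$$V_+=\{X+bX:X\in\mathfrak m_+\},\qquad V_-=\{b^*U+U:U\in\mathfrak m_-\}.$$
Choose orthonormal bases $x_i$ of $(V_+,Q)$, $y_j$ of $(V_-,-Q)$ and $Z_r$ of $(\mathfrak k,\langle\,,\rangle)$. Consider the equation
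$$\sum_r\langle[Z_r,x],[Z_r,y]\rangle=\sum_{i,j}C(x,x_i,y_j)\,C(y,x_i,y_j)\qquad\text{for all }x\in V_+,\ y\in V_-.\tag{E}$$
For $b=0$ both sides vanish.

**Theorem A.**

1. The pair $(g_b,H_b)$ is BRF if and only if (E) holds. In particular, every balanced space carries an invariant BRF pair.
2. Conversely, let $(M,g,H)$ be simply connected and BRF, with $g$ homogeneous. Then it is the product of a Euclidean space with zero 3-form and a balanced space $(N,g_b,H_b)$, where $b$ solves (E).

So every tangent space of $M$ is spanned by $\nabla^+$-parallel and $\nabla^-$-parallel fields together. For $H=0$ this statement is the theorem of [AK].

**Theorem B.**

1. A transitive Lie group action preserves a BRF pair if and only if it preserves one whose universal cover is the product of a Euclidean space and a standard pair.
2. Let $G$ be compact and simply connected. Let $K\subset G$ be closed and connected, with $\mathfrak k$ containing no nonzero ideal of $\mathfrak g$. Then $G/K$ has an invariant BRF pair if

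   $(*)$ some nondegenerate invariant symmetric bilinear form on $\mathfrak g$ vanishes on $\mathfrak k$.

   Condition $(*)$ is also necessary if $\mathfrak g$ is maximal among compact semisimple Lie algebras of vector fields on $G/K$, or if $G$ has at most two simple factors. In all cases, existence implies $\dim G\ge2\dim K$.
3. Let $(G_+\times G_-)/K$ be balanced, with $G_\pm$ simple and $K\ne1$. Suppose that $\mathfrak m_+$ and $\mathfrak m_-$ have no common irreducible summand, or that both pairs $(\mathfrak g_\pm,\mathfrak k_\pm)$ are symmetric. Then the only invariant BRF pairs are $(cg_0,\pm cH_0)$ with $c>0$.

Section 5 shows that the extra hypotheses in parts 2 and 3 cannot be dropped.

**Corollary C.** Compact simply connected homogeneous BRF manifolds exist in dimension $n\ge1$ exactly when $n\notin\{1,2,4,7\}$. For $n\le7$, those that are not Bismut-flat are:

- the standard pairs on the balanced spaces $(SU(2)\times SU(2))/U(1)$;
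- the pairs $(g_b,H_b)$ with $G_\pm=SU(2)$, $K=1$ and $b$ of rank one.

The main tool needs no homogeneity. Let $\mathfrak p_\pm$ denote the space of $\nabla^\pm$-parallel vector fields.

**Theorem D.** On a compact generalized Ricci soliton, every Killing field $X$ preserves $H$ and $f$. It lies in $\mathfrak p_++\mathfrak p_-$ if and only if $\iota_XH$ is exact. In particular, every commutator of Killing fields lies in $\mathfrak p_++\mathfrak p_-$.

On $S^3=\{(\sin\theta\,e^{i\phi},\cos\theta\,e^{i\psi})\}$ there is a known family of torus-invariant solitons [HS, S1]. For $0<a\le1$ it can be written as
$$h_a=d\theta^2+\frac{a\sin^2\theta\,d\phi^2+a^{-1}\cos^2\theta\,d\psi^2}{u},\qquad u=a\cos^2\theta+a^{-1}\sin^2\theta,$$
with $f=-\log u$ and $H=\pm2u^{-1}\mathrm{vol}$. Streets [S2, §2] states the conjecture that these are the only nontrivial compact three-dimensional solitons. Classifications are known under $SO(3)$ symmetry [WC] and for the related Ricci–Yang–Mills solitons on surfaces [W].

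**Theorem E.** Suppose that the universal cover of a compact three-dimensional generalized Ricci soliton with $H\not\equiv0$ has a nonzero Killing field. Then, up to scaling and adding a constant to $f$, the cover is one of the solitons $(S^3,h_a)$.

### Method, credit and scope

The strategy has a parallel in the work of Moroianu, Pino Carmona and Shahbazi on three-dimensional Heterotic solitons [MPS]. In the proof of their Theorem 6.6, the field equations produce a vector field with $d\xi=2\alpha*\xi$ and then force it to be parallel for a connection with torsion. Such a field makes the curvature algebraic (their §5), so the differential system reduces to polynomial equations. We carry out similar steps for generalized Ricci solitons in arbitrary dimension.

The splitting in Theorem D is expected from conformal field theory [A]. It was proved in [CYCN] for left-invariant BRF pairs on compact semisimple groups. The extension to all compact solitons, with the obstruction $[\iota_XH]$, is what we add.

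The standard pairs correspond to the sigma models of [GMM], and I do not claim them as new. The right side of (E) is, up to normalization, the generalized Ricci expression for quadratic Lie algebras [SV]. The main new result is that **there are no other homogeneous BRF spaces** (Theorem A.2), together with its consequences B and C, and Theorem E.

I do not list the solutions of (E) on every balanced space, and I do not prove Streets' conjecture for solitons without Killing fields.

## 2. Killing fields and parallel fields

Forms carry the exterior norm, and covariant derivatives carry the full tensor norm. Thus $\frac14H^2(\xi,\xi)=\frac12|\iota_\xi H|^2$. As bilinear forms,
$$\nabla^\pm\xi=\nabla\xi\mp\tfrac12\iota_\xi H.\tag{2}$$

**Lemma 1.** A field $X$ lies in $\mathfrak p_\pm$ if and only if it is Killing and $dX=\pm\iota_XH$. The spaces $\mathfrak p_\pm$ are Lie algebras, and $[\mathfrak p_+,\mathfrak p_-]=0$. For $X,Y\in\mathfrak p_\pm$, the function $g(X,Y)$ is constant and
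$$[X,Y]=\mp H(X,Y).\tag{3}$$
Hence $g$ defines an invariant inner product on $\mathfrak p_\pm$.

*Proof.* The first claim follows by taking the symmetric and skew parts of (2). Such an $X$ satisfies $\mathcal L_XH=d\iota_XH=0$. Its local flow therefore preserves $\nabla^\pm$, so $\mathfrak p_\pm$ is closed under brackets.

For $Y\in\mathfrak p_\pm$ we have $\nabla_XY=\mp\frac12H(X,Y)$. Substituting in $[X,Y]=\nabla_XY-\nabla_YX$ gives (3) and $[\mathfrak p_+,\mathfrak p_-]=0$. The inner products are constant because $\nabla^\pm$ is metric. They are invariant by (3), since $H$ is skew. ∎

**Proof of Theorem D.**

*Step 1: Killing fields preserve $H$ and $f$.* On a soliton, the contracted Bianchi identity gives the standard fact [GS] that
$$\mathrm{scal}-\tfrac12|H|^2+2\Delta f-|\nabla f|^2=\lambda\tag{4}$$
is constant. So $w=e^{-f/2}$ is a positive eigenfunction of $L_H=-4\Delta+\mathrm{scal}-\frac12|H|^2$. Hence $\lambda$ is the lowest eigenvalue of $L_H$, and it is simple.

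Let $(H',f',w')$ be the pullback of $(H,f,w)$ by an isometry in the flow of $X$. Then $[H']=[H]$, and
$$\int w'L_Hw'\,dV\ \ge\ \lambda\int w'^2\,dV=\int w'L_{H'}w'\,dV .$$
This says that $\int|H|^2e^{-f'}dV\le\int|H'|^2e^{-f'}dV$. Since $\delta_{f'}H'=0$, the form $H'$ is the unique minimizer of this norm in its cohomology class. Thus $H'=H$. Now $w$ and $w'$ are positive ground states of $L_H$ with the same $L^2$ norm, so $f'=f$.

*Step 2: an integral identity.* Use $L^2$ products for the measure $e^{-f}dV$. The weighted Bochner formula and the soliton equation give, for every 1-form $\xi$,
$$\|\nabla\xi\|^2+\tfrac12\|\iota_\xi H\|^2=\|d\xi\|^2+\|\delta_f\xi\|^2.\tag{5}$$
Put $S(\xi,\eta)=(d\xi,\iota_\eta H)$. This bilinear form is symmetric, because
$$S(\xi,\eta)-S(\eta,\xi)=(d(\xi\wedge\eta),H)=0 .$$
Squaring (2) and using (5), we get
$$\|\nabla^\pm\xi\|^2=\|d\xi\|^2+\|\delta_f\xi\|^2\mp S(\xi,\xi).\tag{6}$$

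*Step 3: the splitting.* Let $X$ be Killing. Then $|\nabla X|^2=\frac12|dX|^2$, and $\delta_fX=0$ by Step 1. So (5) gives $\|dX\|=\|\iota_XH\|$.

Suppose $\iota_XH=d\alpha$. After adding an exact form to $\alpha$, we may assume $\delta_f\alpha=0$. Since $S(\alpha,X)=\|d\alpha\|^2=\|dX\|^2$, identity (6) yields
$$\|\nabla^+(X+\alpha)\|^2+\|\nabla^-(X-\alpha)\|^2=2\|dX\|^2+2\|d\alpha\|^2-4S(\alpha,X)=0 .$$
Hence $\frac12(X\pm\alpha)\in\mathfrak p_\pm$, and these two fields sum to $X$.

The converse follows from Lemma 1. Finally, for Killing fields $X,Y$ we have $\iota_{[X,Y]}H=\mathcal L_X\iota_YH=d\,\iota_X\iota_YH$. ∎

## 3. The geometry of balanced spaces

Let $N$ be balanced, with base point $o$ and coupling $b$. In this section write $\mathfrak g=\mathfrak g_+\oplus\mathfrak g_-$ and $g=g_b$. We identify $X\in\mathfrak g$ with the vector field $p\mapsto\frac{d}{dt}\big|_0\exp(-tX)p$. This identification respects brackets.

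**Lemma 2.** There is a unique 3-form $H_b$ for which $\mathfrak g_\pm\subset\mathfrak p_\pm$. It is invariant and closed, and $[H_b]=[H_0]$.

*Proof.* Put $\alpha_X=g(X_+-X_-,\cdot)$. By (2), the required condition is
$$\iota_XH_b=d\alpha_X\qquad\text{for all }X\in\mathfrak g.\tag{7}$$
This gives uniqueness.

By (1) and the invariance of $\langle\,,\rangle$, we have $g(X_\pm,Y_\pm)=\langle X_\pm,Y_\pm\rangle$ at every point. Therefore
$$\alpha_X(Y)+\alpha_Y(X)=2Q(X,Y).\tag{8}$$
Also $\mathcal L_Y\alpha_X=\alpha_{[Y,X]}$. Using these two facts,
$$\begin{aligned}d\alpha_X(Y,Z)&=\alpha_X([Y,Z])-\alpha_{[X,Y]}(Z)-\alpha_{[Z,X]}(Y)\\&=2C(X,Y,Z)-\alpha_{[Y,Z]}(X)-\alpha_{[X,Y]}(Z)-\alpha_{[Z,X]}(Y).\end{aligned}$$
The last expression is totally skew. At each point it depends on $Y$ and $Z$ only through their values there, so the same is true of $X$. It thus defines an invariant 3-form $H_b$ satisfying (7). This form is closed, since $\iota_XdH_b=\mathcal L_XH_b-d\iota_XH_b=0$.

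Let $\alpha^0_X$ be the forms for $b=0$. By (8), $(\alpha_X-\alpha^0_X)(Y)$ is skew in $X$ and $Y$, so it defines an invariant 2-form $\beta$. Then $\iota_X(H_b-H_0)=d\iota_X\beta=-\iota_Xd\beta$, which gives $H_b=H_0-d\beta$. ∎

**Proof of Theorem A.1.** Write $H=H_b$. We compute the Ricci tensor of $\nabla^+$ at $o$.

*Linear algebra.* The spaces $V_\pm$ are $K$-invariant and $Q$-orthogonal to each other, and $V_+\oplus V_-=\mathfrak m_+\oplus\mathfrak m_-$. By a dimension count, the $Q$-orthogonal space of $\mathfrak k$ is $\mathfrak k\oplus V_+\oplus V_-$.

By (1), evaluation at $o$ maps $(V_+,Q)$ isometrically onto $\mathfrak g_-(o)^\perp$, and $(V_-,-Q)$ isometrically onto $\mathfrak g_+(o)^\perp$. We use these identifications below.

*Curvature.* For $X\in\mathfrak g$ let $\Lambda_X=\nabla^+_X-\mathcal L_X$. Then
$$\Lambda_Xv=\nabla^-_vX=H(X_+,v),$$
so $\Lambda_X$ is a skew endomorphism. Since $X$ preserves $\nabla^+$, we have $[\mathcal L_X,\Lambda_Y]=\Lambda_{[X,Y]}$. Consequently
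$$R^+(X,Y)=[\Lambda_X,\Lambda_Y]+\Lambda_{[X,Y]}.\tag{9}$$
In particular $R^+(X,\cdot)=0$ for $X\in\mathfrak g_-$. Moreover, the skew endomorphisms $R^+(X,Y)$ kill the parallel fields $\mathfrak g_+$, so at $o$ they take values in $V_-$. The only components of the Ricci tensor that can be nonzero are therefore
$$\mathrm{Ric}^+(x,y)=\sum_jg(R^+(y_j,x)y,y_j),\qquad x\in V_+,\ y\in V_-.$$

*The operators $\Lambda_X$ on $V_-$.* By (3), $\Lambda_X$ preserves $\mathfrak g_+(o)$, and hence also $V_-$. Put $\widehat X=X_++BX_+$, so that $\widehat X=X$ for $X\in\mathfrak k\oplus V_+$. Let $y,z\in V_-$. Using (3), (1) and $y,z\perp\mathfrak g_+(o)$, we find
$$\begin{aligned}H(X_+,y_+,z)&=-g([X_+,y_+],z)=0,\\H(X_+,y_-,z_+)&=-g([z_+,X_+],y_-)=g([z_+,X_+],y_+)=\langle X_+,[y_+,z_+]\rangle,\\H(X_+,y_-,z_-)&=g([y_-,z_-],X_+)=-\langle BX_+,[y_-,z_-]\rangle.\end{aligned}$$
Adding the three lines gives
$$g(\Lambda_Xy,z)=C(\widehat X,y,z).\tag{10}$$

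*The trace.* Equation (E) does not depend on the choice of bases. Take $y_j$ proportional to $b^*U_j+U_j$, where the $U_j$ form an orthonormal eigenbasis of $bb^*$. Then $y_j$ and $\widehat{y_j}$ have proportional components in each of $\mathfrak g_\pm$, so $[y_j,\widehat{y_j}]=0$. By (10), $g(\Lambda_{y_j}\Lambda_xy,y_j)=0$. Now (9) and (10) give
$$\mathrm{Ric}^+(x,y)=\sum_{j,l}C(\widehat{y_j},y,y_l)\,C(x,y_j,y_l)+\sum_jC(\widehat{[y_j,x]},y,y_j).\tag{11}$$
For $Z\in\mathfrak k$ we have $Q([y_j,x],Z)=Q(y_j,[x,Z])=0$. So $[y_j,x]\in\mathfrak k\oplus V_+\oplus V_-$, and
$$[y_j,x]=\sum_r\langle[y_j,x],Z_r\rangle Z_r+\sum_iC(y_j,x,x_i)\,x_i-\sum_lC(y_j,x,y_l)\,y_l .$$
Insert this in the second sum of (11).

- The $V_-$ part cancels the first sum of (11), after exchanging $j$ and $l$.
- The $V_+$ part contributes $-\sum_{i,j}C(x,x_i,y_j)\,C(y,x_i,y_j)$.
- Since $\sum_jC(Z_r,y,y_j)\,y_j=-[Z_r,y]$, the $\mathfrak k$ part contributes
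$$-\sum_r\langle[[Z_r,y],x],Z_r\rangle=\sum_r\langle[Z_r,x],[Z_r,y]\rangle .$$

Thus $\mathrm{Ric}^+(x,y)$ is the left side of (E) minus its right side. ∎

## 4. The classification

**Proposition 3.** Let $(N,g,H)$ be compact, simply connected and BRF. Let a compact simply connected group $G$ act transitively and almost effectively on $N$ by isometries. Then $N$ is a balanced space $(G_+\times G_-)/K'$, and $(g,H)=(g_b,H_b)$ for some coupling $b$. The group $G$ acts through a homomorphism $G\to G_+\times G_-$ that is onto each factor.

*Proof.* A field in $\mathfrak p_+\cap\mathfrak p_-$ is Levi-Civita parallel. It vanishes because $b_1(N)=0$. Since $\mathfrak g=[\mathfrak g,\mathfrak g]$, Theorem D and Lemma 1 embed $\mathfrak g$ in the direct sum of Lie algebras $\mathfrak p_+\oplus\mathfrak p_-$.

Let $\mathfrak g_\pm\subset\mathfrak p_\pm$ be the two projections of $\mathfrak g$. They are quotients of $\mathfrak g$, so they are compact and semisimple. Give them the invariant inner products of Lemma 1. As $N$ is compact, $\mathfrak g_+\oplus\mathfrak g_-$ integrates to an isometric action of the simply connected group $G_+\times G_-$. The action of $G$ factors through this one, which is therefore transitive. The stabilizer $K'$ of a point $o$ is connected, because $N$ is simply connected.

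For $Z\in\mathfrak k'$ we have $Z_+(o)=-Z_-(o)$. Hence $|Z_+|=|Z_-|$, and $N$ is balanced.

Define a $K'$-equivariant map $B:\mathfrak g_+\to\mathfrak g_-$ by $g_o(X_+,X_-)=-\langle BX_+,X_-\rangle$. Then $g_o(X,X)$ is given by (1). This form is nonnegative with kernel $\mathfrak k'$, so $\|B\|\le1$ and
$$\mathfrak k'=\{X+BX: X\in\ker(1-B^*B)\}.$$
For $X\in\mathfrak m_+$ and $Z\in\mathfrak k'$ it follows that $\langle BX,Z_-\rangle=\langle X,B^*BZ_+\rangle=0$. So $B$ restricts to a map $b:\mathfrak m_+\to\mathfrak m_-$. Its norm is less than $1$, since $\mathfrak m_+$ is orthogonal to $\ker(1-B^*B)$. Thus $g=g_b$, and $H=H_b$ by the uniqueness in Lemma 2. ∎

**Proof of Theorem A.2.** We have $\mathrm{Ric}=\frac14H^2\ge0$. The splitting theorem [CG] gives an isometric product $M=\mathbb R^m\times N$ in which $N$ contains no line. Isometries of $M$ respect this product, so $N$ is homogeneous. A noncompact homogeneous manifold contains a line, so $N$ is compact.

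For $v$ tangent to $\mathbb R^m$ we have $H^2(v,v)=0$, that is, $\iota_vH=0$. As $H$ is closed, it is pulled back from $N$, and $N$ is BRF.

Since $N$ is compact and simply connected, the semisimple part of $\mathrm{Isom}_0(N)$ acts transitively [M]. Apply Proposition 3 to its universal cover $G$, and then apply Theorem A.1. ∎

**Proof of Theorem B.**

*Part 1.* Suppose the action preserves a BRF pair. Pass to the universal cover $\mathbb R^m\times N$, and choose $G$ as in the proof above. The semisimple algebra $\mathfrak g_+\oplus\mathfrak g_-$ consists of Killing fields, so it equals $\mathfrak g$. Thus $\mathfrak g_\pm=\mathfrak g\cap\mathfrak p_\pm$. It follows that every automorphism of $(N,g,H)$ preserves $\mathfrak g_\pm$ and their inner products.

At any point $p$, the metric $g_0$ is given by (1) with $b=0$ and with the isotropy algebra at $p$. So $g_0$ depends only on the algebras of vector fields $\mathfrak g_\pm$ and their inner products. By (7), the same holds for $H_0$.

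Hence every automorphism of the given pair on $\mathbb R^m\times N$ preserves the product of the Euclidean metric with $(g_0,H_0)$. This applies to deck transformations and to lifts of the acting group. The product pair therefore descends to an invariant BRF pair. The converse is trivial.

*Part 2.* A form as in $(*)$ is definite on each simple ideal, and distinct simple ideals are orthogonal for it. Grouping the ideals by sign exhibits $G/K$ as a balanced space, and Theorem A.1 applies.

Conversely, suppose an invariant BRF pair exists, and apply Proposition 3. Write $\mathfrak g=\mathfrak a_+\oplus\mathfrak r\oplus\mathfrak a_-$ as a sum of ideals, where $\mathfrak a_\pm$ is the kernel of $\mathfrak g\to\mathfrak g_\mp$. Then $\mathfrak g_\pm\cong\mathfrak a_\pm\oplus\mathfrak r$.

Comparing the two presentations of $G/K$ gives $\dim\mathfrak k'=\dim\mathfrak k+\dim\mathfrak r$. Since $\mathfrak k'$ injects into both $\mathfrak g_+$ and $\mathfrak g_-$, we obtain
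$$\dim\mathfrak k\le\dim\mathfrak a_\pm .$$
In particular $\dim G\ge2\dim K$.

If $\mathfrak r=0$, then $\mathfrak g=\mathfrak g_+\oplus\mathfrak g_-$ and $Q$ satisfies $(*)$. Maximality of $\mathfrak g$ forces $\mathfrak r=0$. If $G$ has at most two simple factors and $\mathfrak k\neq0$, then both $\mathfrak a_\pm$ are nonzero, so again $\mathfrak r=0$. If $\mathfrak k=0$, then $(*)$ holds trivially.

*Part 3.* As just shown, $\mathfrak r=0$ and $\mathfrak a_\pm\ne0$ for any invariant BRF pair. After changing the sign of $H$ if necessary, the pair is $(g_b,H_b)$ for the given factors $G_\pm$. The condition $Q|_{\mathfrak k}=0$ fixes $\langle\,,\rangle$ up to scale.

If $\mathfrak m_\pm$ have no common summand, then $b=0$ by Schur's lemma.

In the symmetric case, $C$ vanishes on $\mathfrak m_+\oplus\mathfrak m_-$. Put $\Omega=-\sum_r(\operatorname{ad}Z_r)^2$, which commutes with $b$. Equation (E) becomes $2\langle b\Omega X,U\rangle=0$ for all $X\in\mathfrak m_+$ and $U\in\mathfrak m_-$.

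If $\Omega X=0$, then $[\mathfrak k_+,X]=0$. So $[X,\mathfrak m_+]$ lies in $\mathfrak k_+$ and is orthogonal to $\mathfrak k_+$. Thus $X$ is central in $\mathfrak g_+$, and $X=0$. Hence $\Omega$ is invertible on $\mathfrak m_+$, and $b=0$. ∎

## 5. Low dimensions and two examples

**Proof of Corollary C.** Let $1\le n\le7$. Changing the sign of $H$ if necessary, assume $\dim\mathfrak g_+\ge\dim\mathfrak g_-$. We have $n=\dim\mathfrak g_++\dim\mathfrak m_-$.

If $\mathfrak m_-=0$, then $\mathfrak g_+$ is a parallel frame. So $\nabla^+$ is flat and $n\in\{3,6\}$.

Otherwise $\dim\mathfrak m_-\ge2$, since a compact semisimple algebra has no subalgebra of codimension one. Then $\dim\mathfrak g_+\le5$, so $\mathfrak g_\pm=\mathfrak{su}(2)$ and $\dim\mathfrak k\le1$. Thus $n\in\{5,6\}$.

This excludes $n=1,2,4,7$. Every other dimension is realized by products of the three- and five-dimensional examples.

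If $\dim\mathfrak k=1$, Theorem B.3 gives $b=0$. These pairs are not flat: otherwise $\mathfrak p_+$ would make $N$ a compact simply connected Lie group of dimension five.

Now let $\mathfrak k=0$. Choose orthonormal bases with $[X_1,X_2]=pX_3$ and $[U_1,U_2]=qU_3$ cyclically, where $p,q>0$, and with $bX_i=t_iU_i$, where $|t_i|<1$. Then $x_i$ and $y_i$ are $X_i+t_iU_i$ and $t_iX_i+U_i$, each divided by $\sqrt{1-t_i^2}$.

The off-diagonal components of (E) vanish. The $(x_1,y_1)$ component is equivalent to
$$(pt_3-qt_1t_2)(pt_1t_3-qt_2)+(pt_2-qt_1t_3)(pt_1t_2-qt_3)=0 .$$
With $\gamma=2pq/(p^2+q^2)\le1$, equation (E) is therefore
$$t_1(t_2^2+t_3^2)=\gamma\,t_2t_3(1+t_1^2)\quad\text{and its cyclic permutations.}$$

If some $t_i$ vanishes, these equations hold exactly when $\operatorname{rank}b\le1$. The pair with $b=0$ is bi-invariant and flat. If only $t_1$ is nonzero, (10) shows that $\Lambda_{X_2}$ and $\Lambda_{X_3}$ vanish on $V_-$, while $\Lambda_{X_1}$ does not. By (9), $R^+(X_2,X_3)\ne0$.

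Suppose no $t_i$ vanishes. Put $\Sigma=\sum t_i^2$ and $\Pi=t_1t_2t_3$. The equations force $\Pi>0$, so we may take all $t_i>0$. Each $t_i^2$ is a root of
$$z^2-(\Sigma-\gamma\Pi)z+\gamma\Pi .$$
So two of them agree, say $t_2=t_3$. If $t_1\ne t_2$, the sum of the roots gives $t_2^2=\gamma\Pi$. This means $\gamma t_1=1$, which is impossible.

Hence all $t_i$ equal some $t$ with $2t=\gamma(1+t^2)$, that is, $t=p/q$ or $t=q/p$. In the first case $b$ is a Lie algebra homomorphism. Then $V_+$ is a subalgebra, $\Lambda_X=-\operatorname{ad}\widehat X$ on $V_-$, and (9) gives $R^+=0$. The second case gives $R^-=0$ by symmetry. Since $dH=0$, we have $R^+(X,Y,Z,W)=R^-(Z,W,X,Y)$, so both cases are Bismut-flat. ∎

**Example 1: uniqueness can fail with two simple factors.** Let $G_+=SU(2)$, $G_-=SU(3)$ and
$$K=\{(\mathrm{diag}(z,z^{-1}),\ \mathrm{diag}(z^2,1,z^{-2})):|z|=1\}.$$
Scale the two inner products so that the space is balanced. Let $X_3+W$ span $\mathfrak k$, with $|X_3|=|W|=1$.

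The group $K$ acts with the same weight on $\mathfrak m_+$ and on the $(1,2)$ root plane of $\mathfrak{su}(3)$. Choose matching orthonormal bases $X_1,X_2$ and $U_1,U_2$ of these planes. The coroot makes an angle of $60^\circ$ with $W$. So for some $p\neq0$ and a unit diagonal $W'\perp W$,
$$[X_1,X_2]=pX_3,\qquad[U_1,U_2]=pW+\sqrt3\,pW' .$$
Put $bX_i=tU_i$, and define $x_i,y_i$ for $i=1,2$ as above. For $x=x_1$, only the term with $x_2$ and $W'$ survives on the right of (E). Both sides vanish when $y$ is orthogonal to $y_1$ in $V_-$. For $y=y_1$ the equation is
$$\frac{p^2t}{1-t^2}=\frac{3p^2t^3}{(1-t^2)^2}.$$
The case $x=x_2$ follows by $K$-equivariance. Hence $t=0$ and $t=\frac12$ both give BRF pairs. They have the same class $[H]$ by Lemma 2. They are not isometric, because (1) gives $\mathrm{vol}(g_b)=(1-t^2)\,\mathrm{vol}(g_0)$.

**Example 2: $(*)$ can fail for a non-maximal group.** Let $\mathfrak g_\pm=\mathfrak{su}(3)\oplus\mathfrak{su}(2)$, with inner product $-\mathrm{tr}$. Write $\mathfrak u(2)=\mathfrak{su}(2)\oplus\mathbb Rz\subset\mathfrak{su}(3)$, and fix $0\ne h\in\mathfrak{su}(2)$. The elements
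$$\big((sh+tz,\ A),\ (A+tz,\ sh)\big),\qquad A\in\mathfrak{su}(2),\ s,t\in\mathbb R,$$
form the Lie algebra of a closed subgroup, and $Q$ vanishes on it.

The group $SU(3)\times SU(3)\times SU(2)$, with $SU(2)$ embedded diagonally, acts transitively on this balanced space and preserves its standard pair. Its isotropy algebra is $\{(sh+tz,\,sh+tz,\,sh)\}$. Any invariant form vanishing on this algebra is zero on the $\mathfrak{su}(2)$ factor, so $(*)$ fails.

## 6. Three-dimensional solitons

**Proof of Theorem E.** A compact three-dimensional soliton with $H\not\equiv0$ is covered by $S^3$ [S2, Theorem 1.1]. We work on the cover. Since $H^2(S^3;\mathbb R)=0$, Theorem D gives a unit field $\xi$ in $\mathfrak p_+$ or $\mathfrak p_-$, with $\xi(f)=0$. Changing the sign of $H$ if necessary, assume $\xi\in\mathfrak p_+$.

Write $H=2k\,\mathrm{vol}$. As in [MPS, Lemma 3.4], the equation $\delta_fH=0$ says that $ke^{-f}$ is constant. Choose the orientation and the additive constant in $f$ so that $k=e^f$, and put $u=e^{-f}$. The soliton equation and (4) give
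$$\mathrm{Ric}+\nabla^2f=2k^2g,\qquad\Delta f=|\nabla f|^2-4k^2+\lambda,\qquad\Delta u=\frac4u-\lambda u.\tag{12}$$
Integrating the last equation shows that $\lambda>0$. Rescale so that $\lambda=4$.

*A first integral.* We have $\nabla_X\xi=JX$, where $JX=k\,\xi\times X$. Since $\nabla_\xi\xi=0$ and $\xi(k)=0$, we get $\nabla_\xi J=0$. So for $X\perp\xi$,
$$R(X,\xi)\xi=-(\nabla_\xi J)X-J^2X=k^2X .$$
It follows that $\mathrm{Ric}$ is a multiple of $g$ on $\xi^\perp$, and hence so is $\nabla^2f$.

Differentiating $\xi(f)=0$ gives $\nabla^2f(X,\xi)=-g(\nabla f,JX)$. This vanishes for $X=\xi$ and for $X=\nabla f$. Thus $\nabla^2f=\frac12(\Delta f)g$ on $\xi^\perp$, and $d|\nabla f|^2=\Delta f\,df$.

By (12), the function $P=u(|\nabla f|^2+4k^2+4)$ is then constant. Equivalently,
$$|\nabla u|^2=Pu-4-4u^2 .$$
If $u$ is constant, (12) gives $u=1$ and $\mathrm{Ric}=2g$, so $g$ is the round metric $h_1$. Otherwise $|\nabla u|^2=4(u-a)(a^{-1}-u)$ for some $a\in(0,1)$.

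*The local form.* Near a point where $du\ne0$, define $\theta\in(0,\pi/2)$ by $u=a\cos^2\theta+a^{-1}\sin^2\theta$. Then $|d\theta|=1$, and the last equation of (12) gives
$$\Delta\theta=\frac{d}{d\theta}\log\frac{\sin\theta\cos\theta}{u}.$$
Complete $\xi,d\theta$ to an oriented orthonormal coframe $\xi,d\theta,\eta$. The flow of $\xi$ preserves $\eta$, so $\iota_\xi d\eta=0$. Using $d\xi=\iota_\xi H$ and $d(\eta\wedge\xi)=\Delta\theta\,\mathrm{vol}$, we obtain
$$d\xi=\frac2u\,d\theta\wedge\eta,\qquad d\eta=\Delta\theta\;d\theta\wedge\eta .$$
Note that $(\sin^2\theta/u)'=2a\sin\theta\cos\theta/u^2$. By the Poincaré lemma there are local functions $\chi,\tau$ with
$$\eta=\frac{\sin\theta\cos\theta}{u}\,d\chi,\qquad\xi=d\tau+\frac{\sin^2\theta}{au}\,d\chi .$$
Put $\psi=a\tau$ and $\phi=(\tau+\chi)/a$. Then
$$\xi=\frac{\sin^2\theta\,d\phi+\cos^2\theta\,d\psi}{u},\qquad\eta=\frac{\sin\theta\cos\theta}{u}\,(a\,d\phi-a^{-1}d\psi).$$
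Expanding $g=d\theta^2+\xi^2+\eta^2$ gives $g=h_a$ locally.

*Globalization.* In harmonic coordinates, the first two equations of (12) form an analytic elliptic system for $(g,f)$, with triangular principal symbol. So $g$ and $f$ are real analytic. The metric $h_a$ is analytic on $S^3$, because
$$h_a=h_1+\frac{a^{-1}-a}{u}\Big((\cos^2\theta\,d\psi)^2-(\sin^2\theta\,d\phi)^2\Big).$$
An isometry between connected open subsets of complete, simply connected, analytic Riemannian manifolds extends to a global isometry [KN, Ch. VI, §6]. The two functions $u$ correspond under it by analyticity. Hence so do $f$ and, up to sign, $H$. ∎
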